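\documentclass[oneside,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hn}{\mathfrak{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dVol}{\mathrm{dVol}}
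\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Emph}[1]{{\bfseries #1}}

\numberwithin{equation}{section}

\begin{document}

\title{Quantitative stability of isometric immersions\\ into Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alpern, Kupferman and Maor showed that hypersurfaces of a compact Riemannian manifold, whose stretching and bending energies tend to zero, subconverge to an isometric immersion with the prescribed shape operator. Rates have been obtained for Euclidean and spherical targets. We prove a quantitative theorem for every complete target and in every codimension: the $W^{1,p}$-distance of a Sobolev immersion from a fixed finite-dimensional family is bounded linearly by its $L^p$-strain, with a logarithmic loss if $p=1$. This family can be replaced by the set of exact solutions if and only if their infinitesimal deformations are unobstructed. The condition holds in constant curvature. It also holds for an open and dense set of target metrics, simultaneously for all bodies of dimension at least two. For real-analytic targets a H\"older estimate always holds; for compact ones its best exponent is rational and independent of $p$. For smooth targets, convergence to the exact solutions can be arbitrarily slow.
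\end{abstract}

{\bfseries Keywords}: Geometric rigidity, Isometric immersions, Lyapunov--Schmidt reduction, Non-Euclidean elasticity

{\footnotesize\tableofcontents}

\section{Introduction}

\paragraph{Background: rigidity estimates in codimension 0}
A theorem of Reshetnyak \cite{Res67} says that maps whose gradients approach $\SO(d)$ in $L^p$ approach rigid motions. Friesecke, James and M\"uller found the optimal rate (\cite{FJM02}; see \cite[Section~2.4]{CS06} for $p\ne2$). If $U\subset\R^d$ is a bounded, connected Lipschitz domain and $1<p<\infty$, then every $f\in W^{1,p}(U;\R^d)$ satisfies
\begin{equation}\label{eq:FJM}
\min_{Q\in\SO(d)}\|df-Q\|_{L^p(U)}\le C(U,p)\,\|\dist(df,\SO(d))\|_{L^p(U)} .
\end{equation}
For maps between compact Riemannian manifolds of equal dimension, the following is known.
\begin{itemize}
\item \Emph{Asymptotic stability} always holds \cite{KMS19}.
\item \Emph{Linear estimates} hold for spherical targets \cite{CLS22,KM25,LN26}. Conti, Dolzmann and M\"uller proved one for maps from an arbitrary closed manifold to itself \cite{CDM24}.
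\item \Emph{An obstruction}: The same authors recently observed that the linear estimate can fail for domains with boundary \cite{CDM26}. As a substitute, they approximate with linear error by maps that are bounded in $W^{2,m}$. They leave open which additional hypotheses restore the rigidity estimate.
\end{itemize}

\paragraph{Background: hypersurfaces}
Let $(\M^d,\g)$ and $(\N^{d+1},\h)$ be compact and oriented, and let $S$ be a reference shape operator on $\M$. An immersion $f:\M\to\N$ with unit normal $\hn_f$ has the stretching-plus-bending energy
\begin{equation}\label{eq:AKM}
\int_\M\Big(\dist^p(df,\operatorname{O}(\g,\h))+|\nabla^\N\hn_f+df\circ S|^p\Big)\,\dVol_\g .
\end{equation}
Our starting point is a theorem of Alpern, Kupferman and Maor \cite[Theorem~1.1]{AKM24}, which extends \cite{AKM22}. For $p\ge1$, a sequence of immersions whose energies tend to zero subconverges in $W^{1,p}$, together with its normals, to a smooth isometric immersion with shape operator $S$. This theorem has been refined in two directions.
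\begin{itemize}
\item \Emph{General targets}: Ba\c{s}tu\u{g} gave another proof for $p>1$ \cite{Bas26a} and extended the result to complete targets \cite{Bas26b}, remarking that his method adapts to higher codimension. His local estimates contain error terms besides the energy, and the resulting global statement is asymptotic.
\item \Emph{Linear estimates}: These are known for $\N=\R^{d+1}$ \cite[Theorem~A.1]{AKM24} and, by a recent theorem of Li and Newell, for $\N=\mathbb S^{d+1}$ \cite{LN26}. Both proofs thicken $\M$ and use the constant curvature of $\N$.
\end{itemize}
The purpose of this paper is to determine what happens quantitatively for a general target.

\paragraph{Main result: a linear estimate for every target and codimension}
Let $(\M,\g)$ be a compact, connected manifold of dimension $d\ge1$ with Lipschitz boundary, possibly empty. The remaining \Emph{reference data} are a Euclidean vector bundle $V\to\M$ of rank $k\ge0$ with a metric connection, and symmetric operators $S_\sigma:T\M\to T\M$ depending linearly on $\sigma\in V$. All of these are smooth up to the boundary; no compatibility conditions are imposed. Let $(\N,\h)$ be a smooth, complete, connected manifold without boundary, of dimension $n=d+k$. We assume that $\N$ and $E=T\M\oplus V$ are oriented. We regard $\N$ as a closed, isometrically embedded submanifold of some $\R^D$ \cite{Mul09}.

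Following the relaxation to director fields in \cite[Section~3.1]{AKM24}, we call a pair $u=(f,\xi)$ a \Emph{configuration} if $f:\M\to\N$ and $\xi(x)\in\Hom(V_x,T_{f(x)}\N)$. We set
\[
A_u=df\oplus\xi:E\to T\N,\qquad B_u=\nabla^\N\xi+df\circ S,
\]
where $(df\circ S)(X)\sigma=df(S_\sigma X)$, and
\[
\E_p(u)=\int_\M\Big(\dist^p(A_u,\SO(E,T\N))+|B_u|^p\Big)\,\dVol_\g .
\]
For $V=\M\times\R$ and $u=(f,\hn_f)$ this is the energy \eqref{eq:AKM}; see \cite[Section~3.1]{AKM24}. For $k=0$ it is the energy of \cite{KMS19,CDM24,CDM26}.

Configurations of zero energy are called \Emph{solutions}, and their set is denoted by $\Z$. They are smooth (Proposition~\ref{prop:reg}). Thus a solution is an isometric immersion with normal bundle $V$, shape operators $S$ and the given normal connection.

Let $\Conf_p$ be the set of Sobolev configurations of finite energy (Section~\ref{sec:conf}), with the distance
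\[
\sd_p(u,u')=\|f-f'\|_{W^{1,p}}+\|\xi-\xi'\|_{L^p}+\|\nabla^\N\xi-\nabla^\N\xi'\|_{L^p}.
\]
To prevent escape to infinity, we work with the subsets $\Conf_p^\Lambda\subset\Conf_p$ and $\Z_\Lambda\subset\Z$ defined by $\|f\|_{L^1}\le\Lambda$. For compact $\N$ and large $\Lambda$ this is no restriction. Finally, put
\[
\e_p(u)=\E_p(u)^{1/p}\quad(1<p<\infty),\qquad
\e_1(u)=\E_1(u)\log\Big(2+\frac1{\E_1(u)}\Big),
\]
with $\e_1(u)=0$ if $\E_1(u)=0$.

\begin{theorem}\label{thm:main}
Let $\Lambda>0$ and let $r\ge2$ be an integer. There exist a finite-dimensional smooth manifold $\K$ of $C^r$-configurations and a compact set $\K_0\subset\K$ with the following property. For every $p\in[1,\infty)$ there is a constant $C$, such that for every $u\in\Conf_p^\Lambda$ there is $u'\in\K_0$ with
\begin{equation}\label{eq:main}
\sd_p(u,u')+\E_p(u')^{1/p}\le C\,\e_p(u).
\end{equation}
In particular, every sequence in $\Conf_p^\Lambda$ whose energies tend to zero has a subsequence converging in $\sd_p$ to a smooth solution.
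\end{theorem}

For $k=1$, the last sentence gives \cite[Theorem~1.1]{AKM24} and, for smooth data, its extension to complete targets. For $k=0$, the theorem replaces the $W^{2,m}$-bounded set of approximants in \cite{CDM26} by a finite-dimensional one. The directors of the elements of $\K$ need not be exactly normal. Our constants come from compactness arguments and are not explicit. Some loss at $p=1$ is unavoidable, already in \eqref{eq:FJM} \cite{CFM05}; we do not prove that the logarithm is optimal.

\paragraph{The distance to exact solutions}
Suppose that $\Z\neq\emptyset$. The direct analog of \eqref{eq:FJM} is the inequality
\begin{equation}\label{eq:linear}
\sd_p(u,\Z)\le C\,\e_p(u)\qquad\text{for all }u\in\Conf_p^\Lambda .
\end{equation}
For $u_0\in\Z$, let $J(u_0)$ be the space of \Emph{infinitesimal deformations} of $u_0$. These are the velocities at $t=0$ of smooth families $u_t$ of configurations with $\E_2(u_t)^{1/2}=O(t^2)$. The dimension $\ell$ of $J(u_0)$ is at most $n(n+1)/2$. We call $u_0$ \Emph{unobstructed} if there is a continuous injection of an open ball of $\R^\ell$ into $\Z$ that sends the center to $u_0$. This is automatic if $\ell=0$.

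\begin{theorem}\label{thm:criterion}
If $\Z\ne\emptyset$, then the following are equivalent:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Every solution is unobstructed.
\item The estimate \eqref{eq:linear} holds for every $p\in[1,\infty)$ and every $\Lambda$.
\item The estimate \eqref{eq:linear} holds for some $p\in(1,\infty)$ and every $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cases}
In each of the following cases every solution is unobstructed, so that \eqref{eq:linear} holds whenever $\Z\neq\emptyset$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $d\ge2$, and $\h$ belongs to a certain set of metrics which is open and dense in the Whitney $C^\infty$-topology, and depends only on the smooth manifold $\N$.
\item $(\N,\h)$ has constant sectional curvature.
\item $k=0$, and either $(\N,\h)$ is real-analytic or $\partial\M=\emptyset$.
\end{enumerate}
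\end{theorem}

In (a) the metric is chosen before the reference data. The estimate therefore applies to the data induced on \emph{any} compact, connected, immersed submanifold of dimension at least two in a generic target. Case (b) contains the estimates of \cite{AKM24,LN26} for hypersurfaces, and adds hyperbolic targets, quotients and all codimensions. The case $\partial\M=\emptyset$ of (c) is essentially the theorem of \cite{CDM24}.

In the presence of obstructions, analyticity of the target still gives a rate. The reference data need only be smooth.

\begin{theorem}\label{thm:analytic}
Let $(\N,\h)$ be real-analytic, $\Z\ne\emptyset$ and $\Lambda>0$. There is a rational $\theta\in(0,1]$ such that for every $p\in[1,\infty)$,
\begin{equation}\label{eq:holder}
\sd_p(u,\Z)\le C\big(\e_p(u)^\theta+\e_p(u)\big)\qquad\text{for all }u\in\Conf_p^\Lambda .
\end{equation}
If $\N$ is compact and $\Lambda$ is large, then $\theta$ can be chosen so that, for every $p\in(1,\infty)$, the estimate fails for all exponents in $(\theta,1]$.
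\end{theorem}

In Appendix~\ref{sec:examples} we show that $\theta$ can be arbitrarily small, and that for smooth targets any prescribed rate can fail, even for closed hypersurfaces. Hence $\K_0$ cannot be replaced by $\Z$ in Theorem~\ref{thm:main}.

\paragraph{Method of proof}
After a Lipschitz truncation, as in \cite{KMS19,AKM24}, a configuration of small energy is uniformly close to a solution. We then perform a Lyapunov--Schmidt reduction. The difficulty is that the gradient is not uniformly close to that of the solution, so the quadratic error cannot be absorbed directly. We control it by a nonlinear Korn inequality with a lower-order term, used with the exponent $2p$. That inequality follows from \eqref{eq:FJM}, and the harmonic-map regularizations of \cite{CDM24,CDM26} are not needed.

The combination of a Lyapunov--Schmidt reduction with the \L{}ojasiewicz inequality is due to Simon \cite{Sim83}. The division into integrable, analytic and merely smooth cases is modeled on stability results for the isoperimetric and Yamabe problems \cite{CES23,ENS22}. Theorem~\ref{thm:cases}(a) is proved by counting jets, in the spirit of the results on totally geodesic submanifolds of generic manifolds in \cite{MW19,LP22}.

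\begin{figure}[ht]
\centering\small
\begin{tabular}{|p{4.9cm}|p{2.8cm}|p{2.8cm}|p{2.3cm}|}
\hline
& Codimension 0 & Codimension 1 & Higher\\ \hline
Asymptotic stability & \cite{KMS19} & \cite{AKM24}, \cite{Bas26b} & Theorem~\ref{thm:main}\\ \hline
Approximation by regular maps with linear error & \cite{CDM26} & Theorem~\ref{thm:main} & Theorem~\ref{thm:main}\\ \hline
Linear estimate in $\R^n$, $\mathbb S^n$ & \cite{FJM02}, \cite{KM25} & \cite{AKM24}, \cite{LN26} & Theorem~\ref{thm:cases}\\ \hline
Linear estimate, generic $\N$ & Theorem~\ref{thm:cases} & Theorem~\ref{thm:cases} & Theorem~\ref{thm:cases}\\ \hline
Sharp rate, compact analytic $\N$ & Theorem~\ref{thm:cases} & Theorem~\ref{thm:analytic} & Theorem~\ref{thm:analytic}\\ \hline
\end{tabular}
\caption{Earlier and present results, for bodies that may have a boundary. Closed bodies in codimension 0 are treated in \cite{CDM24}.}
\label{fig:table}
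\end{figure}

\paragraph{Structure of the paper}
Section~\ref{sec:conf} collects the basic facts about configurations, solutions and infinitesimal deformations. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Theorems~\ref{thm:criterion} and~\ref{thm:analytic} in Section~\ref{sec:rates}, and Theorem~\ref{thm:cases} in Section~\ref{sec:cases}. The counterexamples are in Appendix~\ref{sec:examples}. Figure~\ref{fig:table} compares the results with earlier ones.

\paragraph{Notations}
Linear maps carry the Frobenius norm, and $A^T$ is the adjoint of $A$. The set of orientation-preserving isometries $E_x\to T_{f(x)}\N$ is written $\SO(E,T\N)$. We abbreviate $\|\cdot\|_p=\|\cdot\|_{L^p(\M)}$ and $H^m=W^{m,2}$. The orthogonal projection $\R^D\to T_y\N$ is $P_y$. For $\R^D$-valued tensors along $f$, the symbol $\nabla$ uses the flat connection of $\R^D$, and $\nabla^\N=P_f\nabla$. The curvature of $\N$ is $R(X,Y)=[\nabla^\N_X,\nabla^\N_Y]-\nabla^\N_{[X,Y]}$. Constants may depend on the reference data, $\N$, $\Lambda$ and the exponents. We write $a\approx b$ if $a\le Cb$ and $b\le Ca$.

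\section{Sobolev configurations}\label{sec:conf}

A configuration is a section of the fiber bundle $\X\to\M$ with fibers
\[
\X_x=\{(y,\xi):y\in\N,\ \xi\in\Hom(V_x,T_y\N)\}\subset\R^D\oplus\Hom(V_x,\R^D).
\]
It belongs to $\Conf_p$ if $f\in W^{1,p}$, if $\chi(|u|^2)u\in W^{1,p}$ for all $\chi\in C_c^\infty(\R)$, and if $\E_p(u)<\infty$. The second condition defines $\nabla u$ almost everywhere. It is weaker than $u\in W^{1,p}$, and it is satisfied by the Sobolev maps into $T\N$ used in \cite{AKM24,Bas26b}.

Define the \Emph{strain}
\[
e_u=\dist(A_u,\SO(E,T\N))+|B_u|,
\]
so that $\|e_u\|_p\approx\E_p(u)^{1/p}$ and
\begin{equation}\label{eq:growth}
|df|+|\xi|+|\nabla^\N\xi|\le C(1+e_u).
\end{equation}
Differentiating $\xi=P_f\xi$ gives
\begin{equation}\label{eq:dxi}
\nabla\xi=B_u-df\circ S+\nu_u,\qquad \nu_u=(dP_f\circ df)\,\xi,
\end{equation}
and $\nu_u$ is normal to $\N$. Consequently, on any set of configurations that is bounded in $W^{1,\infty}$,
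\begin{equation}\label{eq:lip}
\sd_p(u,u')\approx\|u-u'\|_{W^{1,p}},\qquad
|e_u-e_{u'}|\le C\big(|u-u'|+|\nabla(u-u')|\big).
\end{equation}
The first relation only requires bounds on $u$ in $L^\infty$ and on $u'$ in $W^{1,\infty}$. For hypersurfaces of a compact target, our estimates therefore control the usual $W^{1,p}$-distances between the maps and between the normals.

\paragraph{The residual}
It is convenient to replace the strain by a quadratic polynomial in $(u,\nabla u)$,
\[
\Res(u)=\big(A_u^TA_u-I,\ A_u^TB_u\big)=\big(A_u^TA_u-I,\ A_u^T(\nabla\xi+df\circ S)\big).
\]
It is a section of the fixed vector bundle $\operatorname{Sym}(E)\oplus(T^*\M\otimes\Hom(V,E))$. We have $|\Res(u)|\le Ce_u$ where $A_u$ is bounded, and $|\Res(u)|\approx e_u$ where $e_u\le1/2$.

We endow $E$ with the metric connection
\[
\nabla_XY=\nabla^\g_XY+\mathrm{II}(X,Y),\qquad \nabla_X\sigma=\nabla^V_X\sigma-S_\sigma X,
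\]
where $\ip{\mathrm{II}(X,Y),\sigma}=\ip{S_\sigma X,Y}$. Then $(\nabla^\N_XA_u)\sigma=B_u(X)\sigma$, and the Gauss--Weingarten equations read $\nabla^\N A_u=0$.

\begin{lemma}\label{lem:GW}
Every $C^2$-configuration satisfies $|A_u^T\nabla^\N A_u|\le C(|\Res(u)|+|\nabla\Res(u)|)$.
\end{lemma}

\begin{proof}
Let $\Theta(X,a,b)=\ip{(\nabla^\N_XA_u)a,A_ub}$, and call a term controlled if it is bounded by the right-hand side. The part of $\Theta$ that is symmetric in $(a,b)$ is $\frac12\nabla(A_u^TA_u)$, which is controlled. For $\sigma\in V$, the term $\Theta(X,\sigma,b)$ is a component of $\Res(u)$. Hence $\Theta(X,b,\sigma)$ is controlled as well. On three vectors of $T\M$, the tensor $\Theta$ is symmetric in its first two arguments, and skew in its last two up to controlled terms. Applying these two symmetries alternately three times shows that $2\Theta$ is controlled.
\end{proof}

\paragraph{Solutions}
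For $k\le1$ the smoothness of solutions is known \cite{KMS19,AKM24}. The following proof works in all codimensions. It uses a Piola-type identity, a possibility raised in \cite{AKM24}.

\begin{proposition}\label{prop:reg}
If $u\in\Conf_p$ and $\E_p(u)=0$, then $u$ is smooth up to the boundary and $\nabla^\N A_u=0$. Each set $\Z_\Lambda$ is compact in $C^\infty$. In particular, the $L^1$- and $C^\infty$-topologies agree on $\Z$.
\end{proposition}

\begin{proof}
By \eqref{eq:growth} and \eqref{eq:dxi}, $u$ is Lipschitz. Near an interior point, choose an orthonormal frame $\sigma_1,\dots,\sigma_k$ of $V$, and orient $T\M$ accordingly. Let $y^\alpha$ be coordinates on $\N$ and $f^\alpha=y^\alpha\circ f$. Since $A_u\in\SO(E,T\N)$,
\[
(\star df^\alpha)(X_2,\dots,X_d)=\dVol_\h\big(\operatorname{grad}y^\alpha,df(X_2),\dots,df(X_d),\xi\sigma_1,\dots,\xi\sigma_k\big).
\]
Thus $\star df^\alpha$ is a sum of terms $c(x,u)\,df^{\beta_2}\wedge\dots\wedge df^{\beta_d}$ with $c$ smooth. The wedge products are closed as distributions, and their coefficients are Lipschitz. Taking the exterior derivative expresses $\Delta_\g f^\alpha$ as a smooth function of $(x,u,\nabla u)$. By \eqref{eq:dxi}, $\nabla\xi$ is a smooth function of $(x,u,df)$. Elliptic regularity shows that $df$, and hence $\nabla\xi$, is locally H\"older continuous. Schauder estimates then give smoothness in the interior.

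By Lemma~\ref{lem:GW}, $\nabla^\N A_u=0$. The derivative of $(f,A_u)$ is therefore a smooth function of $(x,f,A_u)$. It follows that all derivatives of $u$ are bounded in terms of $\sup|f|$, hence in terms of $\|f\|_1$. As the boundary is Lipschitz, $u$ is smooth up to it. Compactness follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\paragraph{Infinitesimal deformations}
For $u_0\in\Z$, the space $J(u_0)$ consists of the smooth sections that are tangent to the fibers of $\X$ along $u_0$ and lie in the kernel of $D\Res(u_0)$. They obey the transport equations that Kostant used for Killing fields \cite{Kos55}.

\begin{lemma}\label{lem:transport}
Let $u_t$ represent an element of $J(u_0)$, and put
\[
\vp=\partial_tf_t|_{t=0},\qquad \Omega=(\nabla^\N_tA_{u_t})|_{t=0}\circ A_{u_0}^{-1}.
\]
Then $\Omega$ is skew-symmetric and, identifying $X\in T\M$ with $df_0(X)$,
\begin{equation}\label{eq:transport}
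\nabla^\N_X\vp=\Omega X,\qquad \nabla^\N_X\Omega=R(X,\vp).
\end{equation}
The element of $J(u_0)$ is determined by the value of $(\vp,\Omega)$ at any one point.
\end{lemma}

\begin{proof}
Write $A_t=A_{u_t}$. Skew-symmetry follows from $A_t^TA_t=I+O(t^2)$, and the first equation follows from $A_tX=df_t(X)$. Both $\Res(u_t)$ and $\nabla\Res(u_t)$ are $O(t^2)$, so $\nabla^\N A_t=O(t^2)$ by Lemma~\ref{lem:GW}. Hence, at $t=0$,
\[
0=\nabla_t^\N\nabla_X^\N A_t=\nabla_X^\N(\Omega A_0)+R(\vp,X)A_0=\big(\nabla_X^\N\Omega-R(X,\vp)\big)A_0 .
\]
Along any curve, \eqref{eq:transport} is a linear ordinary differential equation, and $(\vp,\Omega)$ determines $\partial_tu_t|_{t=0}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Truncation and compactness}

The first lemma is a variant of the truncation arguments in \cite{KMS19,AKM24}.

\begin{lemma}\label{lem:trunc}
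Let $p\in[1,\infty)$. If $u\in\Conf_p^\Lambda$ and $\E_p(u)$ is small enough, then there is a configuration $\tilde u$ with
\[
\|\tilde u\|_{W^{1,\infty}}\le C,\qquad \E_p(\tilde u)+\sd_p(u,\tilde u)^p\le C\E_p(u).
\]
\end{lemma}

\begin{proof}
Write $\E=\E_p(u)$, and call a set small if its volume is at most $C\E$. By \cite[Proposition~A.1]{FJM02}, for every $\lambda>0$, a $W^{1,p}$-function $\zeta$ on a bounded Lipschitz domain agrees with a $C\lambda$-Lipschitz function outside a set of measure at most $C\lambda^{-p}\int_{\{|d\zeta|>\lambda\}}|d\zeta|^p$. We use the following consequence: if $\zeta\in W^{1,p}(\M)$ satisfies
\[
\|\zeta\|_1\le C_0,\qquad |d\zeta|\le C_0(1+e_u),
\]
then outside a small set, $\zeta$ agrees with a function of $W^{1,\infty}$-norm at most $C$. Indeed, $\int_{\{|d\zeta|>2C_0\}}|d\zeta|^p\le C\E$, so we may truncate at a fixed level on each of finitely many coordinate patches. For small $\E$, each truncation agrees with $\zeta$ on half of its patch, and is therefore bounded. A partition of unity glues the truncations together.

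Applying this to the components of $f$, and using \eqref{eq:growth} for $\xi$, we find a constant $C_1$ such that $|u|^2\le C_1$ outside a small set. Choose $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,C_1]$. The section $\chi(|u|^2)u$ is bounded. Its derivative is at most $C(1+e_u)$, by \eqref{eq:growth}, \eqref{eq:dxi} and the closedness of $\N$ in $\R^D$. Embed $V$ in a trivial bundle and truncate the components of this section. We obtain a uniformly bounded and uniformly Lipschitz section $(\bar f,\bar\xi)$ of $\R^D\oplus\Hom(V,\R^D)$, equal to $u$ outside a small set $\Sigma$.

Every point of $\M$ is within $C\E^{1/d}$ of $\M\setminus\Sigma$. Hence $\bar f$ is uniformly close to a fixed compact part of $\N$. Let $\tilde f$ be its nearest-point projection onto $\N$, and let $\tilde\xi=P_{\tilde f}\bar\xi$. Then $\|\tilde u\|_{W^{1,\infty}}\le C$, and $\tilde u=u$, $\nabla\tilde u=\nabla u$ a.e.\ outside $\Sigma$. This gives $\E_p(\tilde u)\le C\E$. By \eqref{eq:growth},
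\[
\int_\Sigma\big(1+|df|+|\xi|+|\nabla^\N\xi|\big)^p\,\dVol_\g\le C\E .
\]
This bounds all the terms of $\sd_p(u,\tilde u)$ except $\|f-\tilde f\|_p$. For that term we use the Poincar\'e inequality, since $f-\tilde f$ vanishes on half of $\M$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $u_j$ be configurations, bounded in $W^{1,\infty}$, with $\|e_{u_j}\|_1\to0$. Then a subsequence converges uniformly to a solution.
\end{lemma}

\begin{proof}
A subsequence converges to a configuration $u$, uniformly and weakly-$*$ in $W^{1,\infty}$. Since $P_{f_j}\to P_f$ uniformly, $B_{u_j}$ converges weakly-$*$ to $B_u$, so $B_u=0$.

In local coordinates, the determinant of $A_{u_j}:E\to T\N$ is a combination of the $d\times d$ minors of $df_j$ with uniformly convergent coefficients. The weak continuity of minors gives $\det A_u=1$. Moreover $|A_{u_j}|\le\sqrt n+e_{u_j}$, so $|A_u|\le\sqrt n$ a.e. By the inequality between the arithmetic and geometric means, all singular values of $A_u$ equal $1$.
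\end{proof}

\subsection{A nonlinear Korn inequality}

Euclidean inequalities of the following type appear in \cite{CM15}. We deduce the version needed here from \eqref{eq:FJM}, by the hole-filling device of \cite{Wid71}.

\begin{lemma}\label{lem:korn}
Let $1<q<\infty$. Every $W^{1,q}$ vector field $X$ on $\M$ satisfies
\[
\|\nabla X\|_q\le C\big(\|\dist(I+\nabla X,\SO(T\M))\|_q+\|X\|_q\big).
\]
\end{lemma}

\begin{proof}
Fix $x_0\in\M$, coordinates with $\g_{ij}(x_0)=\delta_{ij}$, and a connected Lipschitz coordinate neighborhood $U$ of $x_0$ in $\M$. Suppose first that $X$ vanishes outside a ball about $x_0$ which occupies at most half of $U$. Apply \eqref{eq:FJM} to $x\mapsto x+X(x)$. The other half of $U$ controls $|Q-I|$, so
\[
\|\partial X\|_{L^q(U)}\le C(U,q)\,\|\dist(I+\partial X,\SO(d))\|_{L^q(U)} .
\]
If $|\g_{ij}-\delta_{ij}|\le\tau$ on the ball, then conjugation by $\g^{1/2}$ shows that
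\[
\dist(I+\partial X,\SO(d))\le\dist(I+\nabla X,\SO(T\M))+C\tau|\partial X|+C|X| .
\]
For a small enough ball, the term with $\tau$ can be absorbed. By compactness there is $r_0>0$ such that the lemma holds, with one constant, for all fields that vanish outside some ball of radius $r_0$.

Now let $X$ be arbitrary. Let $l\ge2$ be an integer and $s=r_0/l$, and set
\[
a_i(x)=\int_{B(x,is)}|\nabla X|^q\,\dVol_\g,\qquad b=\|\dist(I+\nabla X,\SO(T\M))\|_q^q+\|X\|_q^q .
\]
For $1\le i<l$, take a cutoff $0\le\chi\le1$ which equals $1$ on $B(x,is)$, vanishes outside $B(x,(i+1)s)$, and satisfies $|d\chi|\le1/s$. Between the two balls,
\[
\dist(I+\nabla(\chi X),\SO(T\M))\le|\nabla X|+|X|/s .
\]
The first step, applied to $\chi X$, gives $a_i\le C_1(a_{i+1}-a_i)+C(l)b$, where $C_1$ does not depend on $l$. With $\lambda=C_1/(1+C_1)<1$, iteration yields $a_1\le\lambda^{l-1}a_l+C(l)b$. We integrate over $x\in\M$, and use that balls of radius $t\le r_0$ have volume comparable to $t^d$:
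\[
\|\nabla X\|_q^q\le C_2\,\lambda^{l-1}l^d\,\|\nabla X\|_q^q+C(l)b .
\]
Here $C_2$ is independent of $l$, so a large $l$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:korn}
Let $1<q<\infty$. Let the configurations $u$ and $u'$ range over bounded subsets of $W^{1,\infty}$ and $C^2$, respectively. Then
\[
\|\nabla(u-u')\|_q\le C\big(\|e_u\|_q+\|e_{u'}\|_q+\|u-u'\|_q\big).
\]
\end{proposition}

\begin{proof}
Write $u-u'=(\vp,\eta)$ and $\rho=e_u+e_{u'}+|u-u'|$. At a given point, let $G$ and $G'$ be orientation-preserving isometries closest to $A_u$ and $A_{u'}$. The projection $T_f\N\to T_{f'}\N$ is within $C|\vp|$ of an orientation-preserving isometry. Hence $G'^TG$ is within $C\rho$ of $\SO(E)$. Its restriction to $V$ is within $C\rho$ of the inclusion, because $|\xi-\xi'|\le\rho$. Therefore
\[
G'^TG=Q\oplus I_V+O(\rho)\qquad\text{for some }Q\in\SO(T\M).
\]
It follows that $G'^Td\vp=Q-I+O(\rho)$. Also, $(I-P_{f'})d\vp=(P_f-P_{f'})df=O(\rho)$. Thus $|d\vp|\le|Q-I|+C\rho$.

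The vector field $X=(df')^T\vp$ on $\M$ satisfies $|X|\le C\rho$ and $\nabla X=Q-I+O(\rho)$. Consequently,
\[
\dist(I+\nabla X,\SO(T\M))\le C\rho,\qquad |d\vp|\le|\nabla X|+C\rho .
\]
Lemma~\ref{lem:korn} gives $\|d\vp\|_q\le C\|\rho\|_q$. Finally, $|\nabla\eta|\le C(|d\vp|+\rho)$ by \eqref{eq:dxi}.
\end{proof}

\subsection{The linearized operator}

Let $W=E\oplus\Hom(V,E)$. For $\delta=(\vp,\eta)$ we write $A_u^T\delta=(A_u^T\vp,A_u^T\eta)\in W$. The tangent space of $\X_x$ at $u(x)$ is
\[
\{(\vp,\eta):\vp\in T_f\N,\ (I-P_f)\eta=dP_f(\vp)\xi\}.
\]
If $A_u:E\to T\N$ is invertible, then $A_u^T$ maps this space isomorphically onto $W_x$. We denote the inverse by $\iota_u$. With $\pi:E\to T\M$ the projection, define for sections $w=(v,\mu)$ of $W$
\[
Lw=\big(\nabla v\circ\pi+(\nabla v\circ\pi)^T,\ \nabla\mu+\nabla v\circ S\big).
\]

\begin{lemma}\label{lem:expand}
Let $u_0\in\Z$. The operator $L_{u_0}=D\Res(u_0)\circ\iota_{u_0}$ differs from $L$ by a smooth operator of order zero.

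Let $u_j$ be configurations that are bounded in $W^{1,\infty}$ and converge uniformly to $u_0$, and let $u_j'$ be configurations converging to $u_0$ in $C^2$. Set
\[
\delta_j=u_j-u_j',\qquad w_j=A_{u'_j}^T\delta_j,\qquad y_j=\Res(u_j')+L_{u_0}w_j .
\]
Then, for large $j$ and almost everywhere,
\begin{gather}
|w_j|\approx|\delta_j|,\qquad |w_j|+|\nabla w_j|\approx|\delta_j|+|\nabla\delta_j|,\label{eq:equiv}\\
|y_j|\le Ce_{u_j}+C|\nabla\delta_j|^2+o(1)|\delta_j|,\label{eq:y}
\end{gather}
where $o(1)\to0$ uniformly on $\M$.
\end{lemma}

\begin{proof}
We omit the index $j$ and use primes for quantities associated with $u'$. By the inverse function theorem in the fibers of $\X$, we have $\delta=\Psi(x,u',A',w)$, where $\Psi$ is smooth and equals $\iota_{u'}w+O(|w|^2)$. Since $u'$ and $A'$ are bounded in $C^1$, this identity and the definition of $w$ give \eqref{eq:equiv}.

Let $\delta=(\vp,\eta)$ and $H=A-A'=d\vp\oplus\eta$. Since $\Res$ is quadratic, \eqref{eq:dxi} gives
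\[
\Res(u)-\Res(u')=\big(A'^TH+H^TA',\ A'^T(\nabla\eta+d\vp\circ S)+H^T(B'+\nu')\big)+O(|\delta|^2+|\nabla\delta|^2).
\]
Here $A'^Td\vp=\nabla v-(\nabla A'^T)\vp$ and $A'^T\nabla\eta=\nabla\mu-(\nabla A'^T)\eta$. Since $\nu'$ is normal to $\N$ at $f'$,
\[
H^T\nu'=A^T(P_f-P_{f'})\nu'=A'^TdP_{f'}(\vp)\nu'+O(|\delta|^2+|\nabla\delta|^2).
\]
Hence
\[
\Res(u)-\Res(u')=Lw+\Xi_{u'}\delta+(0,H^TB')+O(|\delta|^2+|\nabla\delta|^2),
\]
where $\Xi_{u'}$ is a linear bundle map depending smoothly on the $2$-jet of $u'$.

For $u'=u_0$ we have $B'=0$, so $L_{u_0}=L+\Xi_{u_0}\iota_{u_0}$. In general, $\Xi_{u'}\delta=\Xi_{u_0}\iota_{u_0}w+o(1)|\delta|$. By \eqref{eq:lip}, $|H^TB'|\le C(e_u+|\delta|^2+|\nabla\delta|^2)$. As $|\Res(u)|\le Ce_u$ and $\delta\to0$ uniformly, \eqref{eq:y} follows.
\end{proof}

We need an approximate left inverse of $L$ that works for all exponents at once, up to the Lipschitz boundary. We say that a linear operator between spaces of sections \Emph{gains a derivative} if
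\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item it is bounded $W^{m,q}\to W^{m+1,q}$ for all integers $m\ge0$ and all $1<q<\infty$;
\item its norm $L^q\to W^{1,q}$ is at most $C/(q-1)$ for $1<q\le2$;
\item it is bounded $L^1\to L^s$ for some $s>1$.
\end{enumerate}
A \Emph{parametrix} is an operator $T$ such that $TL=I+K$ on Lipschitz sections, where both $T$ and $K$ gain a derivative. For every $u_0\in\Z$ we then have
\begin{equation}\label{eq:param}
TL_{u_0}=I+K_{u_0},
\end{equation}
where $K_{u_0}$ gains a derivative.

\begin{lemma}\label{lem:param}
A parametrix exists.
\end{lemma}

\begin{proof}
We integrate over cones, as in \cite{Smi70}. Work first in a chart in which the interior of $\M$ is given by $U$, where $U$ is either $\R^d$ or the region above a Lipschitz graph. There is a nonempty open cone $\Gamma$ with $U+\Gamma\subset U$.

Let $\mathcal P^l$ be the class of properly supported pseudodifferential operators of order $l$ on $\R^d$ whose output on $U$ depends only on the input on $U$. These classes contain the differential operators of the corresponding orders, and $\mathcal P^l\mathcal P^{l'}\subset\mathcal P^{l+l'}$.

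An operator in $\mathcal P^{-1}$, multiplied on both sides by cutoff functions, gains a derivative on $U$. To see this, extend the input to $\R^d$ and use the following facts \cite[Chapters~I and VI]{Ste93}. Operators of order zero are bounded on $W^{m,q}$, which gives (1). They are also of weak type $(1,1)$, which gives (2) by Marcinkiewicz interpolation. The kernel of an operator of order $-1$ is $O(|x-x'|^{1/2-d})$, which gives (3).

Choose $\vartheta\in C_c^\infty([0,\infty))$ equal to $1$ near $0$. On the unit sphere choose a smooth function $\psi_0$ and a smooth $\R^d$-valued function $\psi_1$, both supported in $\Gamma$, with $\int\psi_0\,d\omega=1$ and $\int\psi_1(\omega)\otimes\omega\,d\omega=I$. For $1$-forms $b$ and symmetric $2$-tensors $y$, set
\begin{align*}
\mathcal I_0b(x)&=-\int_{\mathbb S^{d-1}}\int_0^\infty\psi_0(\omega)\vartheta(t)\,b_i(x+t\omega)\,\omega^i\,dt\,d\omega,\\
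\mathcal I_1y(x)&=-\frac12\int_{\mathbb S^{d-1}}\int_0^\infty\psi_1(\omega)\vartheta(t)\,y_{ij}(x+t\omega)\,\omega^i\omega^j\,dt\,d\omega .
\end{align*}
These are convolutions with cut-off kernels that are homogeneous of degree $1-d$ and smooth away from the origin. They only use values in $x+\Gamma$, so they belong to $\mathcal P^{-1}$. Integration by parts in $t$ shows that, for functions $\zeta$ and $1$-forms $\alpha$,
\[
\mathcal I_0(d\zeta)=\zeta,\qquad \mathcal I_1(\partial_i\alpha_j+\partial_j\alpha_i)=\alpha,
\]
modulo smoothing operators in $\bigcap_l\mathcal P^l$.

Describe $v$ by the $1$-form $\alpha$ dual to $\pi v$, together with its components $v^a$ in an orthonormal frame of $V$. Up to terms of order zero, the components of $y=L(v,\mu)$ include
\[
y_{ij}=\partial_i\alpha_j+\partial_j\alpha_i,\qquad y^a=dv^a,\qquad y'=d\mu+c(x)\partial v,
\]
where $c$ is smooth. We extend all coefficients smoothly to $\R^d$. Define $T_Uy=(\hat v,\hat\mu)$ by
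\[
\hat v=\big(\mathcal I_1(y_{ij}),\,\mathcal I_0y^a\big),\qquad \hat\mu=\mathcal I_0(y'-c\,\partial\hat v).
\]
Then $T_U$ and $T_UL-I$ belong to $\mathcal P^{-1}$.

Finally, take a finite partition of unity $\chi_i$ subordinate to such charts, and cutoffs $\tilde\chi_i$ in the same charts with $\tilde\chi_i\chi_i=\chi_i$. The commutators $[\chi_i,L]$ have order zero, so $T=\sum_i\tilde\chi_iT_{U_i}\chi_i$ is a parametrix.
\end{proof}

\subsection{The finite-dimensional reduction}

Fix an integer $m>r+d/2$. The configurations of class $H^m$ form a Hilbert submanifold $\X^m$ of the space of $H^m$-sections of $\R^D\oplus\Hom(V,\R^D)$, and $H^m\subset C^r$. The map $\Res:\X^m\to H^{m-1}$ is smooth. Given a parametrix $T$, we obtain a smooth map
\[
T\Res:\X^m\to H^m(W).
\]
By \eqref{eq:param}, its differential at each solution is Fredholm of index zero.

Let $F$ be a finite-dimensional space of smooth sections of $W$. We call $F$ \Emph{transverse} at $u\in\X^m$ if the differential of $T\Res$ at $u$ is Fredholm of index zero, and its range together with $F$ spans $H^m(W)$. This is an open condition on $u$. Smooth sections are dense, so every solution admits a transverse $F$. By the implicit function theorem,
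\[
\K(T,F)=\{u\in\X^m: T\Res(u)\in F\text{ and $F$ is transverse at $u$}\}
\]
is a submanifold of dimension $\dim F$. If $F$ is transverse at $u_0\in\Z$, then $\K(T,F)$ contains all solutions near $u_0$. Its tangent space at $u_0$ is $\iota_{u_0}\mathcal T$, where
\[
\mathcal T=\{w\in H^m(W):(I+K_{u_0})w\in F\}.
\]
Since $K_{u_0}$ gains a derivative, any $w\in L^q$, $q>1$, with $(I+K_{u_0})w\in F$ is smooth and lies in $\mathcal T$.

The next proposition is the core of the argument.

\begin{proposition}\label{prop:local}
Let $F$ be transverse at $u_0\in\Z$. Let $u_j$ be configurations that are bounded in $W^{1,\infty}$ and converge uniformly to $u_0$. Then there are $u_j'\in\K(T,F)$, converging to $u_0$, such that for every $p\in[1,\infty)$ and all large $j$,
\[
\|u_j-u_j'\|_{W^{1,p}}\le C\,\e_p(u_j),
\]
with $C$ independent of $j$.
\end{proposition}

\begin{proof}
Write $K=K_{u_0}$, and fix a norm $|\cdot|$ on each of $F$ and $\mathcal T$. Let $\Pi$ be the $L^2$-orthogonal projection onto $\mathcal T$. It extends continuously to $L^1$.

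\emph{Step 1: A linear estimate.} We claim that for $1\le p<\infty$,
\begin{equation}\label{eq:fredholm}
\|w\|_p+|c|\le C\big(\|(I+K)w+c\|_p+|\Pi w|\big)\qquad\text{for }w\in L^p,\ c\in F .
\end{equation}
For $p>1$ the operator $K$ is compact on $L^p$. If the estimate failed, a normalized sequence would subconverge to a pair $(w,c)\ne0$ with $(I+K)w+c=0$ and $\Pi w=0$. But then $w\in\mathcal T$, so $w=0$ and $c=0$.

For $p=1$, put $b=(I+K)w+c$. Then $w-b=-Kw-c\in L^s$ for some $s>1$, and $(I+K)(w-b)+c=-Kb$. The estimate in $L^s$ gives $\|w-b\|_s+|c|\le C(\|b\|_1+|\Pi w|)$, which implies the claim.

\emph{Step 2: The choice of $u_j'$.} The map $u'\mapsto\Pi A_{u_0}^T(u'-u_0)$ from $\K(T,F)$ to $\mathcal T$ is a local diffeomorphism at $u_0$. For large $j$ we can therefore choose $u_j'\to u_0$ in $\K(T,F)$ with $\Pi A_{u_0}^T(u_j-u_j')=0$.

We use the notation of Lemma~\ref{lem:expand} and omit the index $j$. Since $A_{u'}\to A_{u_0}$ uniformly, $|\Pi w|\le o(1)\|\delta\|_1$. Applying $T$ to the definition of $y$ gives
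\begin{equation}\label{eq:key}
(I+K)w+c=Ty,\qquad c=T\Res(u')\in F .
\end{equation}
The operator $T$ is bounded on $L^p$, also for $p=1$. Combine \eqref{eq:fredholm} with \eqref{eq:equiv} and \eqref{eq:y}, and absorb the terms $o(1)\|\delta\|_p$. For every $p\in[1,\infty)$ and large $j$, we obtain
\begin{equation}\label{eq:low}
\|w\|_p+|c|+\|y\|_p\le C\big(\|e_u\|_p+\|\nabla\delta\|_{2p}^2\big).
\end{equation}

\emph{Step 3: The case $p>1$.} By \eqref{eq:key}, $w=Ty-Kw-c$. Since $T$ and $K$ gain a derivative, \eqref{eq:equiv} and \eqref{eq:low} give
\[
\|\delta\|_{W^{1,p}}\le C\big(\|e_u\|_p+\|\nabla\delta\|_{2p}^2\big).
\]
Now apply Proposition~\ref{prop:korn} with $q=2p$. The strain $e_u$ is bounded, while $e_{u'}$ and $\delta$ tend to zero uniformly. Hence
\begin{align*}
\|\nabla\delta\|_{2p}^2&\le C\big(\|e_u^2\|_p+\|e_{u'}^2\|_p+\||\delta|^2\|_p\big)\\
&\le C\|e_u\|_p+o(1)\big(\|e_{u'}\|_p+\|\delta\|_p\big)
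\le C\|e_u\|_p+o(1)\|\delta\|_{W^{1,p}},
\end{align*}
where the last inequality uses \eqref{eq:lip}. Absorbing the last term, we get $\|\delta\|_{W^{1,p}}\le C\|e_u\|_p$.

\emph{Step 4: The case $p=1$.} Let $\tau=\|e_u\|_1$. By Step~3 with $p=2$,
\[
\|\nabla\delta\|_2^2\le C\|e_u\|_2^2\le C\tau .
\]
So \eqref{eq:low} gives $\|w\|_1+|c|+\|y\|_1\le C\tau$. The assertion is now clear if $\tau=0$ or $\tau\ge1/3$. Otherwise, we use that $w$ and $y$ are uniformly bounded, so that their $L^q$-norms are at most $C\tau^{1/q}$. For $1<q\le2$, \eqref{eq:key} yields
\[
\|w\|_{W^{1,1}}\le C\|Ty-Kw\|_{W^{1,q}}+C|c|\le\frac{C}{q-1}\,\tau^{1/q},
\]
with $C$ independent of $q$. The choice $q=1+1/\log(1/\tau)$ gives the bound $C\tau\log(1/\tau)$.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:conclusion}

If $\Z_\Lambda=\emptyset$, let $\K=\K_0$ consist of any one smooth configuration. Otherwise, fix a parametrix $T$. Transversality is an open condition and $\Z_\Lambda$ is compact. Hence a finite sum $F$ of transverse spaces is transverse at every point of $\Z_\Lambda$. Let $\K=\K(T,F)$, and let $\K_0$ be \emph{any} compact neighborhood of $\Z_\Lambda$ in $\K$. None of these choices involves $p$.

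Suppose that \eqref{eq:main} fails for some $p$. Then there are $u_j\in\Conf_p^\Lambda$ with
\begin{equation}\label{eq:contra}
\sd_p(u_j,u')+\E_p(u')^{1/p}>j\,\e_p(u_j)\qquad\text{for all }u'\in\K_0 .
\end{equation}
For a fixed $u'$, the left-hand side is at most $C(1+\E_p(u_j)^{1/p})$, by \eqref{eq:growth} and the Poincar\'e inequality. Hence $\E_p(u_j)\to0$.

Let $\tilde u_j$ be given by Lemma~\ref{lem:trunc}, so that
\[
\sd_p(u_j,\tilde u_j)+\e_p(\tilde u_j)\le C\e_p(u_j).
\]
By Lemma~\ref{lem:compact}, a subsequence of $\tilde u_j$ converges uniformly to a solution $u_0$. Since $f_j\to f_0$ in $L^1$, we have $u_0\in\Z_\Lambda$; in particular $\Z_\Lambda\ne\emptyset$. Proposition~\ref{prop:local}, applied to $\tilde u_j$, provides $u_j'\to u_0$ in $\K$. For large $j$ we have $u_j'\in\K_0$ and, by \eqref{eq:lip},
\[
\sd_p(u_j,u_j')+\E_p(u_j')^{1/p}\le C\e_p(u_j)+C\|\tilde u_j-u_j'\|_{W^{1,p}}\le C\e_p(u_j).
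\]
This contradicts \eqref{eq:contra}, and proves \eqref{eq:main}.

For the last assertion of the theorem, note that the approximants subconverge in the compact set $\K_0$. Their limit has zero energy, and is smooth by Proposition~\ref{prop:reg}. \qed

\section{Proof of Theorems~\ref{thm:criterion} and \ref{thm:analytic}}\label{sec:rates}

Let $F$ be transverse at $u_0\in\Z$. Let $z\mapsto u_z$ be a smooth parametrization of $\K(T,F)$ near $u_0$ by a Euclidean ball centered at $0$, and put $Z=\{z:u_z\in\Z\}$. The differential of this parametrization is injective. On a small ball we therefore have
\[
|z-z'|\le C\|u_z-u_{z'}\|_1\le C\|u_z-u_{z'}\|_{C^1}\le C|z-z'| .
\]
By Proposition~\ref{prop:reg}, every solution that is close enough to $u_0$ in $L^1$ has the form $u_{z'}$ with $z'$ in that ball. Hence there is a smaller ball, independent of $p$, on which
\begin{equation}\label{eq:finite}
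\sd_p(u_z,\Z)\approx\dist(z,Z),\qquad \E_p(u_z)^{1/p}\approx\|\Res(u_z)\|_p .
\end{equation}

\subsection{The criterion for a linear estimate}

\begin{lemma}\label{lem:minimal}
For every $u_0\in\Z$ there are a parametrix $T$ and a space $F$, transverse at $u_0$, such that the tangent space of $\K(T,F)$ at $u_0$ is $J(u_0)$.
\end{lemma}

\begin{proof}
Start with any parametrix $T_0$. The kernel $N_0$ of $T_0L_{u_0}$ in $H^m$ is finite-dimensional and consists of smooth sections. It contains $\ker L_{u_0}$, so $\iota_{u_0}\ker L_{u_0}=J(u_0)$. The range of $T_0L_{u_0}$ has a complement $F_0$ consisting of smooth sections, and $\dim F_0=\dim N_0$.

Let $l=\dim L_{u_0}N_0\le\dim F_0$. Choose smooth sections $y_1,\dots,y_l$, compactly supported in the interior of $\M$, whose $L^2$-products separate the points of $L_{u_0}N_0$. Choose linearly independent $w_1,\dots,w_l\in F_0$, and set
\[
Ty=T_0y+\sum_i\ip{y,y_i}_{L^2}\,w_i .
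\]
Since $\ip{Lw,y_i}_{L^2}=\ip{w,L^*y_i}_{L^2}$, this is again a parametrix.

If $TL_{u_0}w=0$, then both summands vanish, as they lie in complementary subspaces. Thus $w\in N_0$, and then $L_{u_0}w=0$. Let $F$ be a complement of the range of $TL_{u_0}$ consisting of smooth sections. Then $\mathcal T=\ker TL_{u_0}=\ker L_{u_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume (i). For $u_0\in\Z$, take $\K(T,F)$ from Lemma~\ref{lem:minimal}. It has dimension $\ell=\dim J(u_0)$ and contains all solutions near $u_0$. By (i), a ball of $\R^\ell$ injects continuously into $\Z\cap\K(T,F)$, with its center going to $u_0$. By invariance of domain, a neighborhood of $u_0$ in $\K(T,F)$ consists of solutions. Now repeat the argument of Section~\ref{sec:conclusion} with $\Z$ in place of $\K_0$, using this manifold at the limit $u_0$. The approximants $u_j'$ are solutions for large $j$, and (ii) follows.

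Clearly (ii) implies (iii). Assume (iii), let $u_0\in\Z$, and take $\Lambda>\|f_0\|_1$. Parametrize the manifold of Lemma~\ref{lem:minimal} by $z\in\R^\ell$. The differential of $z\mapsto\Res(u_z)\in H^{m-1}$ vanishes at $0$. If $z'$ is a point of $Z$ closest to $z$, then $|z'|\le2|z|$. By (iii) and \eqref{eq:finite},
\[
|z-z'|\le C\|\Res(u_z)-\Res(u_{z'})\|_p\le C|z|\,|z-z'| .
\]
Hence every small $z$ belongs to $Z$, and $u_0$ is unobstructed.
\end{proof}

\subsection{Analytic targets}

\begin{lemma}\label{lem:analytic}
If $(\N,\h)$ is real-analytic, then the parametrization can be chosen so that $z\mapsto\Res(u_z)\in H^{m-1}$ is real-analytic. Moreover, for $z$ near $0$,
\begin{equation}\label{eq:norms}
\|\Res(u_z)\|_{H^{m-1}}\le C\|\Res(u_z)\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Near $u_0$ we use the chart of $\X^m$ given by
\[
\Psi(v,\mu)=\big(\exp_{f_0}(A_{u_0}v),\ \operatorname{Par}(\xi_0+A_{u_0}\mu)\big),
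\]
where $\operatorname{Par}$ is parallel transport along $t\mapsto\exp_{f_0}(tA_{u_0}v)$. The exponential map and this parallel transport are analytic.

The residual does not depend on the embedding of $\N$. Take smooth local coordinates and frames on $\M$, and analytic coordinates on $\N$. Then $\Res(\Psi(v,\mu))$ is a polynomial, with smooth coefficients, in finitely many expressions $a(f_0,A_{u_0}v,\xi_0+A_{u_0}\mu)$ and their first derivatives, where the functions $a$ are analytic. Composition with $a$ is an analytic operation on the Banach algebra $H^m$, as one sees by extending $a$ holomorphically. Hence $\Res\circ\Psi:H^m\to H^{m-1}$ is analytic near $0$. The analytic implicit function theorem gives the first assertion.

For the second, extend $z\mapsto\Res(u_z)$ to a bounded holomorphic map $\Phi$ from a polydisc $\Delta$ into the complexification of $H^{m-1}$. For smooth sections $\psi$, put $g_\psi(z)=\int_\M\ip{\Phi(z),\psi}\,\dVol_\g$. The ring of holomorphic germs at $0$ is Noetherian. The ideal generated by all the $g_\psi$ is therefore generated by finitely many of them, say $g_{\psi_1},\dots,g_{\psi_l}$.

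We use Cartan's theorem on division with bounds \cite[Chapter~II, Section~D]{GR65}. It provides a neighborhood $\Delta'$ of $0$ and a constant $C$ with the following property: every bounded holomorphic function $g$ on $\Delta$ whose germ lies in the ideal can be written on $\Delta'$ as $\sum_ia_ig_{\psi_i}$, with $|a_i|\le C\sup_\Delta|g|$.

The functionals defined by smooth $\psi$ separate the points of the Hilbert space $H^{m-1}$, so they are dense in its dual. Taking the supremum over those of norm at most one, we get for real $z\in\Delta'$
\[
\|\Phi(z)\|_{H^{m-1}}\le C\sum_i|g_{\psi_i}(z)|\le C\|\Phi(z)\|_1 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
If $\Z_\Lambda=\emptyset$, then $\E_p$ is bounded away from zero on $\Conf_p^\Lambda$ by Theorem~\ref{thm:main}. Since $\sd_p(u,\Z)\le C(1+\e_p(u))$, we may take $\theta=1$.

Otherwise, let $\K$ be as in Section~\ref{sec:conclusion}, and let $u_0\in\Z_\Lambda$. Take a small closed ball on which \eqref{eq:finite} and Lemma~\ref{lem:analytic} apply. On this ball, $\dist(z,Z)$ and $\|\Res(u_z)\|_2$ are continuous subanalytic functions with the same zeros. By the \L{}ojasiewicz inequality, there are exponents $\theta\in(0,1]$ for which
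\[
\dist(z,Z)\le C\|\Res(u_z)\|_2^\theta
\]
on the ball. By \cite{BR75}, there is a largest such exponent, and it is rational. By \eqref{eq:norms}, all $L^p$-norms of $\Res(u_z)$ are comparable. So for every $p$, the same number is the largest exponent in $(0,1]$ for which
\begin{equation}\label{eq:loj}
\sd_p(u_z,\Z)\le C\,\E_p(u_z)^{\theta/p}
\end{equation}
holds on the ball.

Cover $\Z_\Lambda$ by the interiors of finitely many such balls. Let $\K_0$ be their union, and let $\theta$ be the least of their exponents. Then \eqref{eq:main} and \eqref{eq:loj} imply \eqref{eq:holder}. If $\N$ is compact and $\Lambda$ is large, then every $u_z$ lies in $\Conf_p^\Lambda$. For $p>1$, a larger exponent in \eqref{eq:holder} would then contradict the maximality of $\theta$ on one of the balls.
\end{proof}

\section{Proof of Theorem~\ref{thm:cases}}\label{sec:cases}

\subsection{Deformations induced by Killing fields}

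We first prove (b) and (c). Lift a solution $u_0$ to a configuration $\tilde u_0$ between the universal covers $\tilde\M$ and $\tilde\N$. If $Y$ is a Killing field of $\tilde\N$, then $(Y,\nabla^\N Y)$ solves \eqref{eq:transport} along $\tilde f_0$. We claim that the lift $(\vp,\Omega)$ of each element of $J(u_0)$ has this form. By Lemma~\ref{lem:transport}, it is enough to match the values at one point.
\begin{itemize}
\item In constant curvature, $\tilde\N$ is a model space. Every pair of a vector and a skew endomorphism at a point comes from a Killing field.
\item If $k=0$, then $\tilde f_0$ is a local isometry, and \eqref{eq:transport} says that $\vp$ is locally a Killing field. If $\partial\M=\emptyset$, then $\tilde f_0$ is a global isometry, and the claim follows. If $\N$ is analytic, we use Nomizu's theorem \cite{Nom60}: a Killing field on a connected open subset of a simply-connected analytic Riemannian manifold extends to the whole manifold.
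\end{itemize}

The field $Y$ is unique, and depends linearly and injectively on the element of $J(u_0)$. By uniqueness, it is invariant under the deck transformations in the image of $\pi_1(\M)$. It is complete because $\tilde\N$ is complete. The isometry $\exp Y$ thus commutes with these deck transformations, and $(\exp Y)\circ\tilde u_0$ descends to a solution on $\M$.

This defines a continuous map $J(u_0)\to\Z$ that sends $0$ to $u_0$. It is injective near $0$, because an isometry is determined by the image of one frame, and the exponential map of the isometry group is injective near $0$. Hence $u_0$ is unobstructed.

\subsection{Generic targets}

Part (a) follows from the next proposition. Indeed, let $d\ge2$. By Lemma~\ref{lem:transport}, a nonzero element of $J(u_0)$ gives a nowhere vanishing pair $(\vp,\Omega)$. We may restrict it to a small surface in the interior of $\M$, which $f_0$ embeds in $\N$. For the metrics of the proposition we therefore have $J(u_0)=0$.

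\begin{proposition}\label{prop:generic}
Let $n\ge2$. There is an open and dense set of metrics on $\N$ with the following property. If $(\vp,\Omega)$, with $\Omega$ skew, is defined along a smooth connected surface in $\N$ and solves \eqref{eq:transport} for all $X$ tangent to the surface, then $(\vp,\Omega)=0$.
\end{proposition}

\begin{proof}
The idea is that a surface depends on $n-2$ functions of two variables, whereas the existence of a nonzero solution imposes at least $n-1$ equations along it.

Fix $j\ge0$. Let $\mathcal J$ be the vector space of $(j+3)$-jets at $0\in\R^n$ of symmetric $2$-tensors. We write its elements as sums $h_0+\dots+h_{j+3}$ of homogeneous terms. Let $\mathcal S\subset\mathcal J$ be the set of jets of those metrics for which \eqref{eq:transport} has a solution along some surface through $0$, with $\Omega$ skew, of one of the two types
\[
\text{(I)}\quad\vp(0)\ne0,\qquad\qquad\text{(II)}\quad\vp\equiv0\ \text{ and }\ \Omega(0)\ne0 .
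\]
Every nonzero solution is of one of these types at some point of its surface. Write $x=(x',x'')\in\R^2\times\R^{n-2}$, and let $\mathcal S_0\subset\mathcal S$ be the subset obtained when the surface is $\{x''=0\}$. We shall use the standard properties of the dimension of semialgebraic sets \cite{BCR98}.

\emph{Step 1: The integrability condition.} Let the surface be $\{x''=0\}$. Compute $[\nabla^\N_1,\nabla^\N_2]\Omega$ from \eqref{eq:transport}, and use the second Bianchi identity. This gives
\begin{equation}\label{eq:kappa}
(\nabla^\N_\vp R)(\partial_1,\partial_2)+R(\Omega\partial_1,\partial_2)+R(\partial_1,\Omega\partial_2)+[R(\partial_1,\partial_2),\Omega]=0
\end{equation}
along the surface. Let $(\vp_0,\Omega_0)$ be the value of $(\vp,\Omega)$ at $0$. By the radial component of \eqref{eq:transport}, the Taylor coefficients of $(\vp,\Omega)$ of degree $i$ are universal rational functions of $\vp_0,\Omega_0,h_0,\dots,h_{i+1}$. Their denominators are powers of $\det h_0$.

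\emph{Step 2: The leading term.} On the surface, the second derivatives of the metric enter $\ip{R(\partial_1,\partial_2)\partial_a,\partial_b}$ through a nonzero constant multiple of the operator
\[
\varrho(q)_{ab}=\big(\partial_2\partial_aq_{1b}+\partial_1\partial_bq_{2a}-\partial_1\partial_aq_{2b}-\partial_2\partial_bq_{1a}\big)\big|_{x''=0}.
\]
We claim that $\varrho$ maps the homogeneous symmetric tensors of degree $i+2$ onto the skew matrices whose entries are homogeneous polynomials of degree $i$ in $x'$. Let $s=s(x')$, and let $a,b\ge3$ be distinct. In each column below, all other entries of $q$ and of $\varrho(q)$ vanish, apart from those forced by symmetry:
\[
\begin{array}{c|c|c|c}
q_{22}=s & q_{11}=x^bs & q_{22}=x^bs & q_{1b}=x^as\\ \hline
\varrho_{12}=-\partial_1^2s & \varrho_{1b}=-\partial_2s & \varrho_{2b}=\partial_1s & \varrho_{ab}=\partial_2s
\end{array}
\]
A derivative in a nonzero constant direction maps the homogeneous polynomials of one degree onto those of the next lower degree. The claim follows.

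\emph{Step 3: Counting equations.} Let $0\le i\le j$, and consider the part of degree $i$ in $x'$ of \eqref{eq:kappa}.

For type (I), lower an index. The equation then prescribes $\varrho(\partial_{\vp_0}h_{i+3})$ as a rational function of $\vp_0,\Omega_0,h_0,\dots,h_{i+2}$. By Step~2, this is an affine condition on $h_{i+3}$ of codimension
\[
(i+1)\,n(n-1)/2\ge(i+1)(n-1).
\]

For type (II), \eqref{eq:transport} gives $\Omega\partial_1=\Omega\partial_2=0$. So $\Omega_0$ is $h_0$-skew, of some rank $l$ with $2\le l\le n-2$. Equation \eqref{eq:kappa} reduces to $[R(\partial_1,\partial_2),\Omega]=0$. Its part of degree $i$ prescribes $[h_0^{-1}\varrho(h_{i+2}),\Omega_0]$ as a rational function of $\Omega_0,h_0,\dots,h_{i+1}$. The commutator with $\Omega_0$ is injective on the $h_0$-skew maps that interchange its kernel and its range. These maps form a space of dimension $l(n-l)\ge2(n-2)\ge n-1$. By Step~2, the admissible $h_{i+2}$ form either the empty set or an affine subspace of codimension at least $(i+1)(n-1)$.

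For each type, impose these conditions successively for $i=0,\dots,j$. The admissible triples $(\vp_0,\Omega_0,h)$ then lie in a semialgebraic subset of $\R^n\times\R^{n\times n}\times\mathcal J$ of codimension at least $(n-1)\binom{j+2}2$. Projecting, we find that $\mathcal S_0$ lies in a semialgebraic subset of $\mathcal J$ of codimension at least $(n-1)\binom{j+2}2-n-n^2$.

\emph{Step 4: Varying the surface.} After a permutation of the coordinates, any surface through $0$ is locally a graph $x''=\gamma(x')$. It is flattened by the map $(x',x'')\mapsto(x',x''-\gamma(x'))$. The action of this map on $\mathcal J$ depends polynomially on the $(j+4)$-jet of $\gamma$, that is, on at most $(n-2)\binom{j+6}2$ parameters. Hence $\mathcal S$ lies in a semialgebraic set of codimension at least
\[
(n-1)\binom{j+2}{2}-(n-2)\binom{j+6}{2}-n-n^2=\frac{j^2}2+O(j).
\]
Fix $j$ so large that this number exceeds $n$.

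The Zariski closure of $\mathcal S$ then also has codimension greater than $n$. Changes of coordinates act linearly on $\mathcal J$ and preserve $\mathcal S$, so they preserve its Zariski closure. That closure therefore defines a closed subset of the bundle of $(j+3)$-jets of metrics on $\N$. Locally, this subset is a finite union of submanifolds of codimension greater than $\dim\N$. The metrics whose jets avoid it form an open set in the Whitney topology, and this set is dense by Thom's transversality theorem. These metrics have the required property.
\end{proof}

\appendix

\section{Slow convergence in codimension 1}\label{sec:examples}

The counterexample of \cite{CDM26} slides a flat disk out of a flat region of the target. The examples below also use a sliding motion, but they concern closed hypersurfaces and include analytic targets. Let $\mathbb T=\R/2\pi\mathbb Z$. Let $\M=\mathbb T^d$ be flat, $V=\M\times\R$, $S=0$ and $\N=\mathbb T^{d}\times\mathbb T$. Consider the embeddings $f_s(x)=(x,s)$, and put $u_s=(f_s,\hn_{f_s})$.

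\begin{proposition}\label{prop:examples}
\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For every integer $l\ge1$, there is an analytic metric on $\N$ for which $u_0\in\Z$, and any exponent in \eqref{eq:holder} (with $\Lambda$ large) satisfies $\theta\le1/(2l-1)$.
\item Let $\varpi:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\varpi(0+)=0$. There is a smooth metric on $\N$ for which $u_0\in\Z$ and, for every $p\in[1,\infty)$,
\[
\lim_{s\downarrow0}\E_p(u_s)=0,\qquad \lim_{s\downarrow0}\frac{\sd_p(u_s,\Z)}{\varpi(\E_p(u_s)^{1/p})}=\infty .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\h=a(t)^2|dx|^2+dt^2$, where $a$ is smooth, positive and even, $a(0)=1$, and $a'>0$ on $(0,1]$. Then $\hn_{f_s}=\partial_t$ and
\[
e_{u_s}=\sqrt d\,\big(|a(s)-1|+|a'(s)|\big).
\]
In particular, $u_0$ is a solution.

Let $u=(f,\xi)$ be a solution that is $C^1$-close to $u_0$, and let $\tau=t\circ f$. Then $|\tau|<1$ and $|d\tau|<1$. The map $f$ is isometric and totally geodesic, and $\operatorname{Hess}t=(a'/a)(\h-dt^2)$. Hence
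\[
\Delta\tau=\frac{a'(\tau)}{a(\tau)}\,\big(d-|d\tau|^2\big).
\]
Thus $\tau\Delta\tau\ge0$, with strict inequality where $\tau\ne0$. Since $\int\tau\Delta\tau=-\int|d\tau|^2\le0$, we conclude that $\tau\equiv0$. By Proposition~\ref{prop:reg}, all remaining solutions stay a fixed $L^1$-distance away from $u_0$. It follows that $\sd_p(u_s,\Z)\ge cs$ for some $c>0$ and all small $s>0$.

For (a), take $a(t)=1+\sin^{2l}t$. Then $\E_p(u_s)^{1/p}\approx s^{2l-1}$, which gives the bound on $\theta$.

For (b), let $\beta(s)=\frac12\sup\{t\in(0,1]:\varpi(t)\le s^2\}$. This function is positive and nondecreasing, and $\varpi(\beta(s))\le s^2$. Choose $a$ as above with $0<a'(s)\le s\beta(s)$ on $(0,1]$. One may take for $a'$ a sum of bump functions on overlapping dyadic intervals, with sufficiently small coefficients. Then $\E_p(u_s)^{1/p}\le Cs\beta(s)\le\beta(s)$ for small $s$, and the quotient in (b) is at least $c/s$.
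\end{proof}

\end{document}
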